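# The Fluctuation Theorem without the Anosov Hypothesis

Claude

*Autonomous unpublished manuscript*

## Abstract

The stationary fluctuation relation is proved for smooth, deterministic, reversible systems that need not be uniformly hyperbolic. They consist of an arbitrary reversible dynamics, in any dimension, stirred by two angles that evolve under a sufficiently fast cat map. The relation holds for all times and all values of the entropy production, with a bounded error. If the original dynamics has a dense orbit, the stirring can be arbitrarily weak. A stirred $N$ particle fluid, at any shear rate, is an example in which Ruelle's principle, dissipation and the fluctuation relation are all proved, although the Anosov property fails.

---

Gallavotti and Cohen [3] derived from Ruelle's principle the following law, first observed in a sheared fluid [4]: *in the stationary state of a reversible dissipative system, an entropy production $p\sigma_+\tau$ over a time $\tau$ is more likely than its opposite by $e^{p\sigma_+\tau}$, up to a factor bounded uniformly in $p$ and $\tau$.* Here $\sigma_+$ is the mean production rate. They assumed that the evolution is a transitive Anosov map, which is not expected to be literally true for a fluid.

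Complete proofs for Anosov maps and flows are in [5]. The theorem was later extended to expansive maps with specification [6], to randomly perturbed Anosov maps [7] and, on an interval of values of $p$, to the weakly forced Lorentz gas [8]. All these results use uniform hyperbolicity or a topological substitute for it. With true noise no hyperbolicity is needed [9]. Fast chaotic forcing imitates noise up to a small error [10], but such an error does not control exponentially small probabilities.

In this letter uniform hyperbolicity is required of two variables only, and the remaining ones may be neutral, contracting or expanding in any combination. To our knowledge this is the first proof of the stationary relation for such partially hyperbolic systems. Skew products over fast cat maps were used for other purposes in [11].

We begin with the model. Let $X$ be a compact connected manifold without boundary, of dimension $d$, with a smooth normalized volume $dx$ and a smooth volume preserving involution $\iota$. Let $f_t$, $t\in\mathbb T=\mathbb R/\mathbb Z$, be a $C^\infty$ loop of diffeomorphisms of $X$, and put $v_t=(Df_t)^{-1}\partial_tf_t$. For an integer $L\ge3$ the evolution on $\mathbb T^2\times X$ is

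$$F(t',t,x)=(t,\;Lt-t',\;f_t(x)).\tag{1}$$

The Liouville distribution is $\mu_0=dt'\,dt\,dx$. The entropy production per step is $\sigma=-\log|\det DF|=-\log|\det Df_t(x)|$, and $\Sigma_\tau=\sum_{j=0}^{\tau-1}\sigma\circ F^j$. We consider the following properties:

(A) Dissipation: no positive continuous density on $X$ is invariant under all the $f_t$.

(B) Reversibility: $\iota f_t\iota=f_{-t}^{-1}$. Then $I(t',t,x)=(-t,-t',\iota x)$ preserves $\mu_0$ and $IFI=F^{-1}$.

(D) Nondegenerate stirring: for every $x$ and every covector $\xi\ne0$ at $x$, one has $\langle\xi,\partial_t^2v_t(x)\rangle\ne0$ for almost all $t$.

(T) Transitivity: the only closed sets mapped into themselves by all the $f_t$ are $\emptyset$ and $X$.

Properties (D) and (T) replace the hyperbolicity assumption (C) of [3]. We shall see that *every* smooth $g$ with $\iota g\iota=g^{-1}$ is the member $f_0$ of a loop satisfying (B), (D), (T), obtained from $g$ by volume preserving kicks.

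**Theorem.** *Assume (B), (D), (T). There are constants $L_0$ and $C$ such that for every $L\ge L_0$:*

*(i) The time averages of continuous functions, for $\mu_0$-almost all initial data, are given by a single ergodic distribution $\mu$, which is absolutely continuous along unstable manifolds. If (A) holds, then $\sigma_+=\mu(\sigma)>0$.*

*(ii) Let $J^\delta$ be the $\delta$-neighborhood of a Borel set $J\subset\mathbb R$, with $\delta=CL^{-1/2}$. For all $\tau\ge1$ and all $J$,*

$$\mu(-\Sigma_\tau\in J)\le C\!\int_{\Sigma_\tau\in J^\delta}\!e^{-\Sigma_\tau}d\mu,\qquad \int_{\Sigma_\tau\in J}\!e^{-\Sigma_\tau}d\mu\le C\,\mu(-\Sigma_\tau\in J^\delta).\tag{2}$$

*(iii) Assume (A), and let $p^*\sigma_+=\lim\tau^{-1}\max\Sigma_\tau$, so that $p^*\ge1$. On the whole accessible range $|p|\le p^*$, and for $\tau\ge4$,*

$$\frac1{\sqrt\tau}\int_{\sqrt\tau}^{2\sqrt\tau}\left|\frac1\tau\log\frac{\mu(|\Sigma_\tau-p\sigma_+\tau|\le w)}{\mu(|\Sigma_\tau+p\sigma_+\tau|\le w)}-p\sigma_+\right|dw\le\frac{C_L}{\sqrt\tau},\tag{3}$$

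*with $C_L$ independent of $p$ and $\tau$.*

As in [8,12], we transfer to $\mu$ an identity valid for $\mu_0$. The new point is that $\mu$, once averaged along short segments of a single stable direction, has a density bounded above and below. The cancellation behind this is of the kind discovered by Dolgopyat [13]. From [14] we take the idea of studying the stable direction along an unstable line modulo affine functions, and from [15] that of bounding an oscillatory operator by an additive energy.

Below, $L$ is large and $C$ denotes constants that depend on the loop but not on $L$. We fix $q=d+2$, $P=7q+3$ and $r=100(P+2)$. The description of $\mu$ takes seven steps.

**1)** *Invariant lines.* Let $\Lambda>1$ solve $\Lambda+\Lambda^{-1}=L$. A point $y=(t_{-1},t_0)$ generates the sequence $t_{j+1}=Lt_j-t_{j-1}$. Put $e_u=(\Lambda^{-1},1)$ and $e_s=(\Lambda,1)$. Adding $ue_u+se_s$ to $y$ adds $u\Lambda^j+s\Lambda^{-j}$ to $t_j$. Let $f^j_y$ be the $X$ component of $F^j(y,\cdot)$, and define vector fields on $X$ by

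$$a_y=-\sum_{j\ge0}\Lambda^{-j}(f_y^j)^*v_{t_j},\qquad b_y=\sum_{j<0}\Lambda^{j}(f_y^j)^*v_{t_j}.\tag{4}$$

A shift of the index shows that $DF$ multiplies the field $(e_s,a)$ by $\Lambda^{-1}$ and the field $(e_u,b)$ by $\Lambda$.

The field $(f^j_y)^*v_{t_j}$ depends only on $t_0,\dots,t_j$ if $j\ge0$, and only on $t_j,\dots,t_{-1}$ if $j<0$. Together with its first two derivatives in these variables, it is bounded by $C^{|j|+1}$ in $C^{r+2}(X)$. Write $\delta_u,\delta_s$ for increments under $y\to y+ue_u$ and $y\to y+se_s$. In the same norm it follows that

$$\begin{gathered}\|a\|+\|\partial_sa\|\le C,\qquad \|b\|+\|\partial_ub\|\le C/\Lambda,\\ \|\delta_ua\|+\|\delta_u\partial_sa\|\le M(u),\qquad \|\delta_sb\|+\Lambda\|\delta_s\partial_ub\|\le M(s),\end{gathered}\tag{5}$$

where $M(u)=\sum_{j\ge0}C^{j+1}\min(|u|,\Lambda^{-j})$. We have $M(u)\le C|u|^{1/2}$, and also $M(u)\le C^n|u|$ if $|u|\ge\Lambda^{-n}$, $n\ge1$.

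The two fields therefore generate flows, which we call stable and unstable. Let $S_s$, $U_u$ and $K$ denote composition of a function with these flows and with $F$. Then $KS_s=S_{\Lambda s}K$. Let $\|\cdot\|_k$ be the norm of $L^2(\mathbb T^2;H^k(X))$, defined by the powers of $(1-\nabla_X^2)^{1/2}$, whose eigenvalues we call frequencies. For $|k|\le r$ and $|s|,|u|\le2$ the three operators have norm at most $C$.

The commutator $\Gamma_{s,u}=S_sU_uS_{-s}U_{-u}$ fixes $y$ and acts on $X$ by a diffeomorphism $c_{s,u}$, which depends on $y$. Gronwall's inequality and Eq.(5) give

$$\operatorname{dist}(c_{s,u}x,x)\le C\min(|s|,|u|)^{1/2},\qquad |s|,|u|\le1.\tag{6}$$

Following [16], call *$u$-state* a probability $\mu$ invariant under both $F$ and the unstable flow. Such states exist, because $F$ maps the nonempty compact convex set of flow invariant probabilities into itself. Their marginal on $\mathbb T^2$ is $dy$, since $e_u$ has irrational slope. Put

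$$\bar U_\alpha=\frac1\alpha\int_0^\alpha U_u\,du,\qquad \bar S=\Lambda^{1/2}\int_0^{\Lambda^{-1/2}}S_s\,ds,\qquad \tilde\mu(G)=\mu(\bar SG).$$

We shall prove that every $u$-state satisfies

$$C^{-1}\mu_0\le\tilde\mu\le C\mu_0.\tag{7}$$

**2)** *Shape of the commutator.* Given a large frequency $\rho$, set

$$n=\Big\lceil\frac{\log\rho}{\log\Lambda}\Big\rceil,\quad k_0=\Big\lfloor\frac{\log\rho}{4\log\Lambda}\Big\rfloor,\quad\alpha=\Lambda^{-k_0},\quad\beta=\frac{\rho^{-0.9}}\alpha,\quad\epsilon=2\rho^{-1/4}.$$

Then $\alpha,\beta\ge\Lambda^{-n}$ and $\beta+\alpha/\Lambda\le\epsilon$. In steps 2 to 5, $o(1)$ refers to $\min(\rho,\Lambda)\to\infty$. For every fixed $C$ one has $C^n=\rho^{o(1)}$.

Fix $(y,x)$ and take $0\le s\le\beta$, $0\le u\le\alpha$. In a chart from a fixed finite atlas write $a(s,u,x)=a_{y+se_s+ue_u}(x)$, and likewise for $b$. A subscript $0$ means evaluation at $(0,0,x)$.

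Let $x_1(s,u)$ be the point of $X$ reached by the stable flow followed by the unstable one, and $x_2(s,u)$ the point reached in the opposite order. These points stay within $C\epsilon$ of $x$. By Eq.(5) and Gronwall's inequality,

$$x_1(s,u)-x_1(0,u)=sa_0+O(C^n\beta(\beta+\alpha)),\qquad x_2(s,u)-x_2(s,0)=ub_0+O(C^n\alpha\epsilon).$$

The equations of the flows give

$$\begin{aligned}x_1-x_2={}&\int_0^u[b(s,u',x_1(s,u'))-b(0,u',x_1(0,u'))]\,du'\\&-\int_0^s[a(s',u,x_2(s',u))-a(s',0,x_2(s',0))]\,ds'.\end{aligned}$$

Use Eq.(5) again, recalling that $Db=O(1/\Lambda)$. The first bracket is $b(s,0,x)-b_0+sDb_0a_0+O(C^n\beta\epsilon)$. The second is $a(0,u,x)-a_0+uDa_0b_0+O(C^n\alpha\epsilon)$. The return along the second path has derivative $1+O(\epsilon)$, and it sends $x_1$ to $c_{s,u}x$ and $x_2$ to $x$. Hence

$$\begin{gathered}c_{s,u}x=x+\Delta(s,u,x)+O(C^n\alpha\beta\epsilon),\\ \Delta=-s[a(0,u,x)-a_0]+u[b(s,0,x)-b_0]+su(Db_0a_0-Da_0b_0).\end{gathered}\tag{8}$$

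Both $\Delta$ and $\partial_x\Delta$ are $O(C^n\alpha\beta)$. Thus *on a ball of radius $\rho^{-1/4}$ the map $c_{s,u}$ is a translation, up to an error $\rho^{-1.15+o(1)}$.*

**3)** *Roughness of the stable direction.* For a unit covector $\hat\xi$ at $x$ put $\phi(u)=-\hat\xi\cdot a(0,u,x)$ and

$$Q(u_1,u_2,u_3)=\phi(u_1)-\phi(u_2)-\phi(u_3)+\phi(u_2+u_3-u_1).$$

We claim that for any $\theta>0$, if $\rho$ and $\Lambda$ are large, then uniformly in $y,x,\hat\xi$

$$\operatorname{vol}\{(u_1,u_2,u_3)\in[0,\alpha]^3:|Q|\le\alpha\rho^{-0.05}\}\le\theta^n\alpha^3.\tag{9}$$

Transport $\hat\xi$ by $f^j_{y+ue_u}$ and write the result as $w_j(u)\omega_j(u)$, with $w_j>0$ and $\omega_j$ in the unit cotangent bundle. With $V(t,\omega)=\langle\omega,v_t\rangle$, Eq.(4) reads

$$\phi=\sum_{j\ge0}\phi_j,\qquad\phi_j(u)=\Lambda^{-j}w_j(u)V(t_j+\Lambda^ju,\omega_j(u)).$$

Now $\omega_{j+1}$ and $\log(w_{j+1}/w_j)$ are fixed smooth functions of $(t_j+\Lambda^ju,\omega_j)$. By induction, the first and second derivatives of $\omega_j$ and $\log w_j$ are $O(\Lambda^{j-1})$ and $O(\Lambda^{2j-2})$ respectively. Therefore

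$$|\phi_j|\le C\Lambda^{-j}w_j,\qquad|\phi_j''|\le C\Lambda^jw_j,\qquad w_j\le C^{|j-k|}w_k.$$

Fix $\bar u$ and $k$, and let $u=\bar u+\Lambda^{-k}z$ with $|z|\le2$. In this range $\omega_k$ and $\log w_k$ vary by $O(1/\Lambda)$. A term with $j>k$ is at most $C\Lambda^{-k}w_k(\bar u)(C/\Lambda)^{|j-k|}$, and a term with $j<k$ differs from an affine function by at most the same amount. So

$$\phi(u)=\Lambda^{-k}w_k(\bar u)\big[V(t_k+\Lambda^k\bar u+z,\omega_k(\bar u))+O(1/\Lambda)\big]+\text{an affine function of }z.$$

Consequently, on any cube of side $\Lambda^{-k}$, rescaled to $[0,1]^3$,

$$Q=\Lambda^{-k}W\,[\Psi+l+O(1/\Lambda)],\qquad W\ge C^{-k-1},\tag{10}$$

where $l$ is affine and

$$\Psi=\lambda_1V_1(z_1)-\lambda_2V_2(z_2)-\lambda_3V_3(z_3)+\lambda_4V_4(z_2+z_3-z_1).$$

Each $V_i$ has the form $V(t+\cdot\,,\omega)$, and $\lambda_i\ge0$, $\max\lambda_i=1$. These functions $\Psi$ form a compact family that does not depend on $\Lambda$ or $k$.

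Every $\Psi+l$ has a zero set of measure zero. Indeed, the Hessian of a smooth function vanishes at almost every zero. At such a point $\partial_2\partial_3\Psi=0$ gives $\lambda_4V_4''=0$, and the diagonal entries then give $\lambda_iV_i''=0$ for all $i$. By (D) this happens only on a null set.

It follows that for each $\theta'\in(0,1)$ there is $\epsilon'>0$ such that the $\epsilon'$-neighborhood of $\{z\in[0,1]^3:|\Psi+l|\le\epsilon'\}$ has volume at most $\theta'$, for all $\Psi$ and $l$. If not, take a sequence of counterexamples and divide by $1+\|l\|$. A subsequence converges uniformly to a nonzero affine function or to a positive multiple of some $\Psi+l$. The sets in question eventually lie in any neighborhood of the compact null set of zeros of the limit, a contradiction.

Let $n_0=\lfloor\log\rho/(40\log\Lambda)\rfloor$ and $k_0\le k\le k_0+n_0$. By Eq.(10), the points of the set in Eq.(9) satisfy

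$$|\Psi+l|\le C/\Lambda+C^{k+1}\Lambda^{k-k_0}\rho^{-0.05}\le C/\Lambda+\rho^{-0.025+o(1)}.$$

Those in a cube of side $\Lambda^{-k}$ are therefore covered by at most $\theta'\Lambda^3$ cubes of side $\Lambda^{-k-1}$. Iterating, the volume is at most $\theta'^{\,n_0+1}\alpha^3$. Since $n_0+1\ge n/40$, this proves Eq.(9).

**4)** *Cancellation.* We show that for any $\theta>0$, if $\rho$ and $\Lambda$ are large, every $G$ satisfies

$$\|\bar U_\alpha G\|_0\le\theta^n\|G\|_0+\rho^{-1.01r}\|G\|_r+\rho^{0.99r}\|G\|_{-r}+C\sup_{|s|\le1}\|S_sG-G\|_0,\tag{11}$$

with $C$ independent of $\theta$. Let $\mathbb E$ denote uniform averages over $s\in[0,\beta]$ and $u\in[0,\alpha]$.

Consider first the operator $T$ with kernel $e^{i\xi\cdot\Delta(s,u,x)}$ from $L^2(du/\alpha)$ to $L^2(ds/\beta)$, for $|\xi|\ge\rho^{0.97}$. By Eq.(8) its phase is $s|\xi|\phi(u)+u\psi(s)$ for some function $\psi$, plus a function of $s$ alone. Thus

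$$\|T\|^4\le\operatorname{tr}(T^*T)^2=\mathbb E\,e^{i(s-s')|\xi|(\phi(u)-\phi(u'))}\,e^{i(u-u')(\psi(s)-\psi(s'))}.$$

At fixed $\hat s=s-s'$ and $\hat u=u-u'$, the integrals over $u'$ and $s'$ factorize. Bound the normalized $s'$ integral by $1$ and apply the Schwarz inequality in $(\hat s,\hat u)$. Then expand the square of the $u'$ integral and integrate over $\hat s$. With Eq.(9) this gives

$$\|T\|^8\le\frac8{\alpha^3}\int_{[0,\alpha]^3}\min\Big(1,\frac1{\beta|\xi||Q|}\Big)\le8(\theta^n+\rho^{-0.02}).\tag{12}$$

Next, since $S_sU_u=\Gamma_{s,u}U_uS_s$,

$$\|\bar U_\alpha G\|_0\le C\big(\mathbb E_s\|\mathbb E_u\Gamma_{s,u}U_uG\|_0^2\big)^{1/2}+C\sup_{|s|\le1}\|S_sG-G\|_0.$$

We estimate the first term at fixed $y$, writing $G_u=U_uG(y,\cdot)$. Choose $\chi_\nu$ with $\sum\chi_\nu^2=1$ and $|\nabla\chi_\nu|\le C\rho^{1/4}$, supported in balls of bounded overlap with radius $\rho^{-1/4}$ and centers $x_\nu$. We measure errors in the square mean over $u,y$ and the square sum over $\nu$.

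Replacing $\chi_\nu\cdot(G_u\circ c_{s,u})$ by $(\chi_\nu G_u)\circ c_{s,u}$ costs $\rho^{-0.65+o(1)}\|G\|_0$. Replacing $c_{s,u}$ by the translation by $\Delta(s,u,x_\nu)$ costs $\rho^{-1.15+o(1)}(\|G\|_1+\rho^{1/4}\|G\|_0)$, by step 2 and [1].

The Fourier transform in the chart turns the remaining expression into $T$, applied for each $\xi$ to $u\mapsto\widehat{\chi_\nu G_u}(\xi)$. For $|\xi|\ge\rho^{0.97}$ we use Eq.(12). For the other $\xi$ we use $\|T\|\le1$, and their contribution is at most $C\rho^{0.97}\|G\|_{-1}$. This last bound follows by duality: if the functions $H_\nu$ contain only such $\xi$ and $\sum\|H_\nu\|_{L^2}^2=1$, then $\|\sum\chi_\nu H_\nu\|_{H^1}\le C\rho^{0.97}$.

Finally, the spectral definition of the norms gives

$$\rho^{-1.01}\|G\|_1\le\|G\|_0+\rho^{-1.01r}\|G\|_r,\qquad\rho^{0.99}\|G\|_{-1}\le\|G\|_0+\rho^{0.99r}\|G\|_{-r}.$$

The number $\theta$ in Eq.(12) is arbitrary, and any fixed negative power of $\rho$ is eventually below $\theta^n$. This proves Eq.(11).

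**5)** *Iteration.* Let $G$ be continuous, with $\|G\|_0=1$ and frequencies in $[\rho,2\rho)$. Put $m=(2P+6)n$ and

$$G_0=\bar SG,\qquad G_{j+1}=\bar U_\alpha K^mG_j.$$

For a $u$-state, $\tilde\mu(G)=\mu(G_j)$ for every $j$.

The $G_j$ remain almost invariant under the stable flow. Indeed, let $D_j=\sup_{|s|\le\Lambda^{-m}}\|S_sG_j-G_j\|_0$. Then $D_0\le C\Lambda^{1/2-m}$, and

$$(S_s-1)G_{j+1}=\mathbb E_u(\Gamma_{s,u}-1)U_uS_sK^mG_j+\bar U_\alpha K^m(S_{s\Lambda^{-m}}-1)G_j.$$

By Eq.(6) and [1], $D_{j+1}\le C^m(\Lambda^{-m/2}\|G_j\|_1+D_j)$. Since $\Lambda^{-m/2}\le\rho^{-P-3}$, there is a constant $C_1\ge2$, which we take larger than the norms of $K$, such that

$$\|G_j\|_k\le C_1^{mj+1}\rho^k\quad(|k|\le r),\qquad D_j\le C_1^{mj+1}\rho^{-P-2}.$$

Let $j_*=\lceil\log\rho/(4m\log C_1)\rceil$, so that $C_1^{mj_*+1}\le\rho^{1/4+o(1)}\le\rho$. Apply Eq.(11) to $K^mG_j$ with the fixed value $\theta=C_1^{-(4P+1)(2P+6)}$. For $j<j_*$ the last three terms are $O(\rho^{-P-1})$, by the choices of $r$ and $m$. Hence

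$$\|G_{j+1}\|_0\le C_1^{-4Pm}\|G_j\|_0+C\rho^{-P-1},\qquad\text{and so}\qquad\|G_{j_*}\|_0\le C\rho^{-P}.$$

Interpolation with $\|G_{j_*}\|_r\le\rho^{r+1}$ gives $\|G_{j_*}\|_q\le C\rho^{2q-P}$. Since $\mu$ has marginal $dy$ and $H^q(X)\subset C^1(X)$,

$$|\tilde\mu(G)|\le\int\sup_x|G_{j_*}(y,x)|\,dy\le C\rho^{-5q-3}.\tag{13}$$

The threshold on $\rho$ used so far does not depend on $\Lambda$. Below it, $|\tilde\mu(G)|\le C\|G\|_q$ gives the same final bound with a larger $C$.

**6)** *Upper bound on the density.* Write $\tilde\mu=dy\,\tilde\mu_y(dx)$ and $[G]=\int\|G(y,\cdot)\|_{C^1}dy$. The definition of $\bar S$ gives

$$|\tilde\mu(S_sG-G)|\le C\Lambda^{1/2}|s|\,[G].$$

The invariance of $\mu$ under $U_u$, with Eq.(6), gives

$$|\tilde\mu(U_uG-G)|\le C|u|^{1/2}[G].$$

Replacing the flows by pure translations of $y$ costs $C(|s|+|u|)[G]$. A small vector $z\in\mathbb R^2$ equals $ue_u+se_s$ with $|u|+\Lambda|s|\le C|z|$. Therefore, for each $z$ and almost all $y$,

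$$\|\tilde\mu_{y+z}-\tilde\mu_y\|_{(C^1)^*}\le C|z|^{1/2}.$$

Let $h_\rho(y)$ be the component of $\tilde\mu_y$ with frequencies in $[\rho,2\rho)$. Then $\|h_\rho(y+z)-h_\rho(y)\|_{L^2}\le C\rho^q|z|^{1/2}$, while $\|h_\rho\|_0\le C\rho^{-5q-3}$ by Eq.(13). Averaging over $|z|\le\rho^{-4q-2}$ yields $\|h_\rho(y)\|_{L^2}\le C\rho^{-q-1}$ for almost all $y$. We sum over $\rho=1,2,4,\dots$ and find that *$\tilde\mu_y$ has a density $h_y$ with $\|h_y\|_{C^1}\le C$.*

**7)** *Lower bound on the density.* Let $\mu_X$ be the marginal of $\mu$ on $X$. We have $\tilde\mu(G)=\mu(\bar U_{\sqrt\Lambda}\bar SG)$. This double average moves $x$ by $O(\Lambda^{-1/2})$, by Eq.(5). It spreads $y$ uniformly over a nearly square parallelogram of side about $\sqrt\Lambda$. Counting lattice points, the resulting density on $\mathbb T^2$ is $1+O(\Lambda^{-1/2})$. Hence, for almost all $y$,

$$\|\tilde\mu_y-\mu_X\|_{(C^1)^*}\le C\Lambda^{-1/2}.\tag{14}$$

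Similarly, $\bar U_1$ moves $t_0$ once around the circle and moves $x$ by $O(1/\Lambda)$. So for every fixed smooth $H$,

$$\mu(H(t_0,x))=\iint H(t,x)\,dt\,\mu_X(dx)+O(1/\Lambda).\tag{15}$$

Take any sequence of $u$-states with $L\to\infty$, and a subsequence along which $\mu_X$ converges. By step 6, Eq.(14) and the Arzelà–Ascoli theorem, the limit has a continuous density $h$. Moreover $h_y\to h$ uniformly in $x$ and essentially uniformly in $y$. The invariance of $\mu$ under $F$, with Eq.(15), gives

$$h(x)=\int h(f_t^{-1}x)\,|\det Df_t^{-1}(x)|\,dt.\tag{16}$$

The zero set $Z$ of $h$ is thus mapped into itself by all the $f_t^{-1}$. By (B), $\iota Z$ is mapped into itself by all the $f_t$, so it is empty by (T). Hence $\min h>0$. No sequence can therefore violate a uniform lower bound on $h_y$, and *Eq.(7) is proved.*

Along the same subsequence, Eqs.(15) and (16) show that

$$\mu(\sigma)\to\int dt\int h(x)\log\frac{h(x)}{h(f_tx)\,|\det Df_t(x)|}\,dx.$$

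The inner integral is a relative entropy, which vanishes only if $f_t$ preserves $h\,dx$. So (A) implies $\mu(\sigma)>0$ for all $u$-states when $L$ is large.

We can now derive the three assertions of the theorem.

**(i)** Let $\mu$ be an extreme $u$-state. Backward time averages of continuous functions are constant along the unstable flow, so every $F$-invariant set is flow invariant modulo $\mu$-null sets. Conditioning on such a set gives another $u$-state, hence $\mu$ is ergodic.

The set of points whose forward averages are given by $\mu$ has $\mu$-measure $1$ and is invariant under the stable flow. It therefore has $\tilde\mu$-measure $1$, and $\mu_0$-measure $1$ by Eq.(7).

The growth rates of the exterior powers of $DF^j$ are also constant along the stable flow. Indeed $DF$ preserves the splitting into $(e_u,b)$, $TX$ and $(e_s,a)$, and the flow conjugates its actions on $TX$ by bounded maps. So these rates take their $\mu$-typical values $\mu_0$-almost everywhere. By [2], $\mu$ is absolutely continuous along its unstable manifolds.

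**(ii)** Since $\sigma$ depends only on $(t_0,x)$, we have $|S_s\Sigma_\tau-\Sigma_\tau|\le C\sum_j\Lambda^{-j}|s|\le\delta/2$ for $0\le s\le\Lambda^{-1/2}$. For a Borel function $H\ge0$ on $\mathbb R$, let $H^+(z)$ be its supremum within distance $\delta/2$ of $z$. Then Eq.(7) gives

$$\mu(H(\Sigma_\tau))\le C\mu_0(H^+(\Sigma_\tau)),\qquad\mu_0(H(\Sigma_\tau))\le C\mu(H^+(\Sigma_\tau)).\tag{17}$$

The map $IF^\tau$ is an involution with jacobian $e^{-\Sigma_\tau}$, so it reverses the sign of $\Sigma_\tau$. This yields the identity of Evans and Searles [12],

$$\mu_0(H(-\Sigma_\tau))=\mu_0(e^{-\Sigma_\tau}H(\Sigma_\tau)).\tag{18}$$

Applying Eq.(17), then Eq.(18), then Eq.(17) again gives both inequalities in Eq.(2).

**(iii)** The sequence $\max\Sigma_\tau=-\min\Sigma_\tau$ is subadditive, so it is at least $p^*\sigma_+\tau$. The phase space is connected, hence $\Sigma_\tau$ takes the value $p\sigma_+\tau$. Let $\Pi(w)=\mu_0(|\Sigma_\tau-p\sigma_+\tau|\le w)$. The Lipschitz constant of $\Sigma_\tau$ grows at most exponentially, so $\Pi(1)\ge e^{-C_L\tau}$.

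By Eqs.(17) and (18), the logarithm of the ratio in Eq.(3) differs from $p\sigma_+\tau$ by at most $C+w+\log[\Pi(w+1)/\Pi(w-1)]$. The integral of the last term over $w$ telescopes and is at most $-2\log\Pi(1)$. This gives Eq.(3) and completes the proof of the theorem.

We next show that any smooth $g$ with $\iota g\iota=g^{-1}$ can be stirred as required. If $k_t$ is a loop of volume preserving diffeomorphisms with $k_0=\mathrm{id}$, then

$$f_t=(\iota k_{-t}^{-1}\iota)\circ g\circ k_t\tag{19}$$

satisfies (B) and $f_0=g$. *The kicks $k_t$ can always be chosen so that (D) and (T) hold. If every point is chain recurrent for $g$, for instance if $g$ has a dense orbit, they can be arbitrarily $C^\infty$ close to the identity.*

Take finitely many divergence free fields $W_\ell$ that span every tangent space, and distinct points $\vartheta_\ell\in(0,\frac12)$. Take trigonometric polynomials $\eta_\ell$ whose values and first derivatives vanish at $0$ and at all the $\pm\vartheta_{\ell'}$, except that $\eta_\ell'(\vartheta_\ell)=1$. Let $\kappa^\varepsilon_t=\prod_\ell\exp(\varepsilon\eta_\ell(t)W_\ell)$.

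For $k=\kappa^\varepsilon$ one has $f_{\vartheta_\ell}=g$, $v_0=0$ and $v_{\vartheta_\ell}=\varepsilon W_\ell$. Moreover $v_t=\varepsilon Y_t+O(\varepsilon^2)$ with all derivatives, where $Y_t$ is a trigonometric polynomial in $t$. For unit $\xi$, the polynomials $\langle\xi,Y_t(x)\rangle$ are nonconstant and of bounded degree. By compactness there is $j_0$ with

$$\inf_{t,x,|\xi|=1}\ \sum_{j=2}^{j_0}|\langle\xi,\partial_t^jY_t(x)\rangle|>0.\tag{20}$$

For small $\varepsilon$ the same holds for $v_t$. The zeros of $\langle\xi,\partial_t^2v_t(x)\rangle$ are then isolated, which gives (D).

Given $x$, choose $\ell_0,\dots,\ell_{d-1}$ successively so that the vectors $(g^j)^*W_{\ell_j}(x)$ form a basis. The map $(t_0,\dots,t_{d-1})\mapsto f_{t_{d-1}}\cdots f_{t_0}x$ is then a local diffeomorphism at $t_j=\vartheta_{\ell_j}$. By compactness there is $\varrho>0$ such that any set $Z$ mapped into itself by all the $f_t$ contains the $\varrho$-neighborhood of $g^dZ$. The same $\varrho$ can be used for all loops that are $C^1$ close to this one near the $\vartheta_\ell$.

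In the chain recurrent case, a boundary point of a closed such $Z$ would lie on arbitrarily fine closed chains of $g^d$. These chains stay in the interior of $Z$ after their first step, a contradiction. So $Z$ has no boundary, and (T) follows.

For general $g$, note that the flows of the $W_\ell$ generate a group acting transitively on $X$. By compactness, finitely many of its elements carry every point to a set that is as finely dense as we wish. Modify $\kappa^\varepsilon$, away from $0$ and the $\pm\vartheta_\ell$, into a loop $k^0$ that passes through these elements at times $t$ with $k^0_{-t}=\mathrm{id}$. For nonempty $Z$ the set $g^dZ$ is now $\varrho$-dense. Thus (T) holds for the resulting loop $f^0$ and for all $C^1$ close loops.

To restore (D), take $k_t=k^0_t\circ\kappa^{R^{-2}}_{Rt}$ with $R$ a large integer, which is a $C^1$ small change. For each $j\ge2$, the field $R^{1-j}\partial_t^jv_t$ equals $\partial_\vartheta^jY_\vartheta|_{\vartheta=Rt}+O(1/R)$, where $Y$ is now computed with $f^0_t$ in place of $g$. Eq.(20) holds uniformly for these maps, so (D) follows.

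We now apply this to the sheared fluid of [3,4]. Take $N$ particles of unit mass in a unit cell with Lees–Edwards boundary conditions:

$$\dot{\mathbf q}_j=\mathbf p_j+\mathbf i\gamma q_{yj},\qquad\dot{\mathbf p}_j=\mathbf F_j-\mathbf i\gamma p_{yj}-\alpha_G\mathbf p_j.\tag{21}$$

Here $\gamma>0$ is the shear rate and $\mathbf i$ is the horizontal unit vector. The forces come from a smooth bounded radial pair potential of range less than $1$. The multiplier $\alpha_G$ fixes the internal energy at a value above the maximum of the potential energy.

The energy surface $X$ is a sphere bundle over $\mathbb T^{2N}$. The evolution $g$ over one period $1/\gamma$ of the boundary conditions is a diffeomorphism of $X$, reversed by $\iota(q_x,q_y,p_x,p_y)=(q_x,-q_y,-p_x,p_y)$.

Property (A) can be checked on a single motion. Let all particles have the same position and the same momentum, with $p_y\ne0$. The forces vanish, $\alpha_G$ is homogeneous of degree zero in the momenta, and the contraction rate is $2N\alpha_G$. At time $t$ the momentum is $e^{-\int\alpha_G}(p_x-\gamma tp_y,p_y)$, and it has constant length. So $\int\alpha_G\to\infty$ and the jacobian of $g^j$ tends to zero, which excludes a positive continuous invariant density.

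*Hence for every $N$ and every $\gamma$ the fluid of Eq.(21), stirred as in Eq.(19) with $L$ large, satisfies (i), (ii) and (iii).* The map $F$ restricts to $g$ over $y=0$, and $g$ commutes with horizontal translations. Therefore $F$ is not expansive, and in particular not Anosov, so the results of [3,5,6] do not apply to it.

Two further forms of the relation follow at once from Eqs.(17) and (18). First, for *every* real $\lambda$ the ratio of $\mu(e^{-\lambda\Sigma_\tau})$ to $\mu(e^{-(1-\lambda)\Sigma_\tau})$ is bounded above and below uniformly in $\tau$. Second, let $\pi_\tau(p)=\mu(H(\Sigma_\tau-p\sigma_+\tau))$ with the narrow window $H(z)=e^{-z/2-|z|/\delta}$, which satisfies $H(-z)=e^zH(z)$. Then

$$C^{-1}e^{p\sigma_+\tau}\le\frac{\pi_\tau(p)}{\pi_\tau(-p)}\le Ce^{p\sigma_+\tau}\qquad\text{for all }p\text{ and }\tau,$$

which is the form of the law stated in [3].

The result has limits. We prove the symmetry of the probabilities, but not the existence of a limiting large deviation function, which is known in the Anosov case. The threshold $L_0$ is not explicit and depends on $N$ and on the kicks. The two angles feel no reaction from $X$, and nothing is asserted for the unstirred fluid. Finally, weak kicks cannot suffice for every $g$: near an attracting fixed point $\Sigma_\tau$ grows linearly on all weakly kicked motions, and negative fluctuations are absent at large times.
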